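\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\laweq}{\overset{\rm d}{=}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A simple proof of the characterization of the Simes and the Cauchy
methods for merging p-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A method of merging p-values is independence-comonotonicity balanced
(IC-balanced) if its null distribution is the same for independent and for
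identical p-values. Chen, Liu, Tan and Wang proved that this property singles
out the Simes method among methods based on order statistics, and the Cauchy
combination method among generalized means. We give a short and self-contained
proof of their theorem. For order statistics, conditioning on the number of
p-values below the significance level turns IC-balance into unbiased estimation
of a binomial proportion. Both the Simes identity and its converse follow
without evaluating any integral. For generalized means, the exponential
functional equation takes the place of the classification of stable laws. As a
byproduct, exact size at $K-1$ significance levels already characterizes the
Simes method for $K$ p-values, and this number is optimal.
\end{abstract}

\section{Introduction}

When $K$ p-values are merged into one test statistic, the critical value usually
changes with their dependence structure, which is rarely known. Two popular
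methods are notable in this respect. The statistic of \cite{S86} and the Cauchy
combination statistic of \cite{LX20} are exactly uniform on $[0,1]$ both for
independent uniform p-values and for identical ones. \cite{CLTW23} called the
agreement of the two null distributions \emph{independence-comonotonicity
balance} (IC-balance). Their main result, Theorem 1 of that paper, says that the
property characterizes each of the two methods within a large class.

The uniformity of the Simes statistic under independence, which we call the
\emph{Simes identity}, has been proved many times. It is equivalent to a formula
of \cite{D45}, and it is a relative of the ballot theorems of \cite{T62,T67}.
\cite{S86} proved it by induction, and it also follows from results on the false
discovery rate; see \cite{W22} for elementary arguments. The converse has
received less attention. At one fixed significance level, many other critical
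constants give the exact size (e.g., \cite{GT14}). \cite{HJ16} obtained a
converse of the Benjamini-Hochberg theorem, but their assumption involves false
null hypotheses, whereas IC-balance concerns only the global null.

The only earlier proof of the characterization that we know of is the original
one. For order statistics, it quotes the Simes identity for one direction. For
the other, it conditions on the largest p-value to obtain an integral recursion,
and then passes through this recursion three times: to show that certain
survival functions are polynomials, to identify these polynomials, and to solve
for the weights. For generalized means, it quotes the classification of strictly
$1$-stable laws \citep[Theorem 14.15]{S99}.

This paper offers a simpler route. We condition on the \emph{number} of p-values
below the significance level. The conditional rejection probability is then free
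of the level, and IC-balance holds exactly when this probability equals the
fraction of p-values below the level. The Simes identity and the uniqueness of
the Simes weights each follow from this criterion in a few lines, so neither the
integral recursion nor the result of \cite{S86} is needed. For generalized
means, we replace the theory of stable laws by a direct argument with
characteristic functions. That argument is classical, and we claim no novelty
for it.

Section \ref{sec:2} describes the two classes of combining functions. Section
\ref{sec:3} states the theorem and the criterion, and credits the ideas that we
borrow. Section \ref{sec:4} records a refinement to finitely many significance
levels, and Section \ref{sec:5} concludes. Complete proofs are collected in
Appendix \ref{app}.

We end the introduction with some notation. Throughout, $U,V_1,V_2,\dots$ are
independent and uniform on $(0,1)$, and $V_{1:n}\le\dots\le V_{n:n}$ are the
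order statistics of $V_1,\dots,V_n$. Similarly, $p_{(1)}\le\dots\le p_{(K)}$ are
the sorted values of $p_1,\dots,p_K$. We write $X\laweq Y$ if $X$ and $Y$ have
the same law, and $\N=\{1,2,\dots\}$. The standard Cauchy distribution function
is $\mathcal C$, so that $\mathcal C^{-1}(p)=\tan(\pi(p-1/2))$. From Fourier
analysis we use only that a characteristic function is continuous and determines
the law, and that the standard Cauchy law has characteristic function
$e^{-|t|}$.

\section{Combining functions}\label{sec:2}

\subsection{Generalized means}

For a continuous and strictly monotone $\phi:[0,1]\to[-\infty,\infty]$, let
\[
 M_{\phi,K}(p_1,\dots,p_K)=\phi^{-1}\left(\frac1K\sum_{i=1}^K\phi(p_i)\right).
\]
Such a $\phi$ is finite on $(0,1)$, and only arguments in $(0,1)^K$ will matter.
Replacing $\phi$ by $a+b\phi$ with $b\ne0$ leaves $M_{\phi,K}$ unchanged. The
choice $\phi=\mathcal C^{-1}$ gives the \emph{Cauchy combining function}.

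\subsection{Order statistics}\label{sec:22}

For a nonzero vector $\alpha\in[0,\infty)^K$, and with $p/0=\infty$, let
\[
 S_{\alpha,K}(p_1,\dots,p_K)=\min_{1\le i\le K}\frac{p_{(i)}}{\alpha_i}.
\]
The weights $\alpha^*=(1/K,2/K,\dots,1)$ give the \emph{Simes function}
$S_K=S_{\alpha^*,K}$.

Since $p_{(i)}/\alpha_j\ge p_{(j)}/\alpha_j$ for $j\le i$, replacing each
$\alpha_i$ by $\max_{j\le i}\alpha_j$ leaves $S_{\alpha,K}$ unchanged. Hence
every function in this class is a positive multiple of one whose weights lie in
\[
 \mathcal A_K=\{\alpha: 0\le\alpha_1\le\dots\le\alpha_K=1\}.
\]
For $\alpha\in\mathcal A_K$ we have $S_{\alpha,K}(U,\dots,U)=U$.

\section{Independence-comonotonicity balance}\label{sec:3}

The following definition and theorem are due to \cite{CLTW23}.

\begin{definition}
A function $F$ of $K$ p-values is \emph{IC-balanced} if $F(V_1,\dots,V_K)$ and
$F(U,\dots,U)$ have the same law.
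\end{definition}

\begin{theorem}\label{th:1}
Let $M_{\phi,K}$ and $S_{\alpha,K}$ be as in Section \ref{sec:2}.
\begin{enumerate}[(i)]
\item The functions $M_{\phi,K}$, $K\in\N$, are all IC-balanced if and only if
$\phi=a+b\,\mathcal C^{-1}$ on $(0,1)$ for some $a\in\R$ and $b\ne0$.
\item For each fixed $K\in\N$, the function $S_{\alpha,K}$ is IC-balanced if and
only if $S_{\alpha,K}=cS_K$ for some $c>0$.
\end{enumerate}
\end{theorem}

Our proof of part (ii) rests on one observation. For $\alpha\in\mathcal A_K$,
put $r_0(\alpha)=0$ and
\begin{equation}\label{eq:r}
 r_n(\alpha)=\p(V_{i:n}\le\alpha_i\text{ for some }i\le n),\qquad n=1,\dots,K.
\end{equation}
Note that $r_K(\alpha)=1$. By rescaling, $r_n(\alpha)$ is the probability of
rejecting at level $x$ given that exactly $n$ of $V_1,\dots,V_K$ are at most
$x$, whatever the value of $x\in(0,1)$. The number $N$ of such p-values is
binomial with parameters $K$ and $x$. Thus IC-balance says that $r_N(\alpha)$ is
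an unbiased estimator of $x$, and the only function of $N$ with this property is
$N/K$.

\begin{proposition}\label{pr:1}
For $\alpha\in\mathcal A_K$, the function $S_{\alpha,K}$ is IC-balanced if and
only if $r_n(\alpha)=n/K$ for $n=1,\dots,K$.
\end{proposition}

These equations have at most one solution, because $r_n(\alpha)$ depends only on
$\alpha_1,\dots,\alpha_n$ and is strictly increasing in $\alpha_n$. The Simes
weights solve them by induction, because for these weights the $n$-th equation,
$n<K$, is the Simes identity for $n$ p-values at level $n/K$. This is the whole
argument for part (ii).

\begin{remark}
The ingredients have classical sources. Uniqueness of the unbiased estimator is
the completeness of the binomial family, in the sense of \cite{LS50}. We verify
it by comparing coefficients of polynomials, a step that also occurs, for other
polynomials, in \cite{CLTW23}. The induction for the Simes identity is an
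analogue of the inductive proof of the ballot theorem by Tak\'acs, which
conditions on an intermediate count and uses its mean; see \cite{T62,T67}. What
we add is that, by completeness, the same conditioning gives a necessary and
sufficient condition, and hence also the converse. The argument for part (i) is
a special case of the standard treatment of strictly stable laws through a
functional equation, which goes back to \cite{L25}.
\end{remark}

\section{Balance at finitely many levels}\label{sec:4}

For $\alpha\in\mathcal A_K$, IC-balance requires
\begin{equation}\label{eq:size}
 \p(S_{\alpha,K}(V_1,\dots,V_K)\le x)=x
\end{equation}
at every level $x\in(0,1)$. The proof of Proposition \ref{pr:1} also shows how
many levels are really needed. The next result is not used in the proof of
Theorem \ref{th:1}.

\begin{proposition}\label{pr:2}
Let $K\ge2$.
\begin{enumerate}[(i)]
\item If $\alpha\in\mathcal A_K$ satisfies \eqref{eq:size} at $K-1$ distinct
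levels in $(0,1)$, then $\alpha=\alpha^*$.
\item For any $K-2$ levels in $(0,1)$, some
$\alpha\in\mathcal A_K\setminus\{\alpha^*\}$ satisfies \eqref{eq:size} at all of
them.
\end{enumerate}
\end{proposition}

\begin{example}
For $K=3$, we have $r_1(\alpha)=\alpha_1$ and
$r_2(\alpha)=\alpha_2^2+2\alpha_1(1-\alpha_2)$. In $\mathcal A_3$, the equations
$r_1(\alpha)=1/3$ and $r_2(\alpha)=2/3$ force $\alpha=(1/3,2/3,1)$. One level is
not enough: $\alpha=(0,1,1)$ gives the median of three p-values, which satisfies
\eqref{eq:size} at $x=1/2$.
\end{example}

\section{Concluding remarks}\label{sec:5}

Each half of the characterization of \cite{CLTW23} comes down to a familiar
uniqueness statement. The Cauchy method is singled out because the exponentials
are the only continuous solutions of $\psi(s+t)=\psi(s)\psi(t)$ with
$\psi(0)=1$. The Simes method is singled out because the sample proportion is
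the only unbiased estimator of a proportion from a binomial count. The latter
view also describes the Simes test without reference to its weights: within its
class, it is the only test that, for independent uniform p-values, rejects with
conditional probability $n/K$ when $n$ of the $K$ individual tests reject.

\appendix
\numberwithin{equation}{section}
\section{Proofs of the theorem and the propositions}\label{app}

\subsection{Proof of Proposition \ref{pr:1}}

Write $S=S_{\alpha,K}(V_1,\dots,V_K)$ and fix $x\in(0,1)$. Let
$J=\{j\le K:V_j\le x\}$, so that $N=|J|$ is binomial with parameters $K$ and
$x$. We have $S\le x$ if and only if $V_{i:K}/x\le\alpha_i$ for some $i$, and
any such $i$ is at most $N$ because $\alpha_i\le1$. Given $J$, the ratios
$V_j/x$, $j\in J$, are independent and standard uniform, with order statistics
$V_{i:K}/x$, $i\le N$. Hence $\p(S\le x\mid J)=r_N(\alpha)$. As $\E[N/K]=x$, we
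obtain, with $y=x/(1-x)$,
\begin{equation}\label{eq:key}
\begin{split}
 \p(S\le x)-x&=\E\left[r_N(\alpha)-\frac NK\right]\\
 &=(1-x)^K\sum_{n=1}^K\binom Kn\left(r_n(\alpha)-\frac nK\right)y^n .
\end{split}
\end{equation}
IC-balance means $S\laweq U$, that is, \eqref{eq:key} vanishes for all
$x\in(0,1)$. A polynomial in $y$ vanishes on $(0,\infty)$ if and only if all its
coefficients are zero. \qed

\subsection{Proof of Theorem \ref{th:1}}

\begin{enumerate}[(i)]
\item Replacing $\phi$ by $-\phi$ if necessary, assume that $\phi$ is
increasing. Let $\psi$ be the characteristic function of $\phi(U)$. Since
$M_{\phi,K}(U,\dots,U)=U$, IC-balance of $M_{\phi,K}$ means
$\sum_{j=1}^K\phi(V_j)\laweq K\phi(U)$, that is,
\begin{equation}\label{eq:cf}
 \psi(t)^K=\psi(Kt),\qquad t\in\R.
\end{equation}
If $\phi=a+b\,\mathcal C^{-1}$, then $\psi(t)=e^{\ii at-|bt|}$, which satisfies
\eqref{eq:cf} for all $K$.

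Conversely, let \eqref{eq:cf} hold for all $K$. For $j,k,n\in\N$,
\[
 \psi\left(\frac{j+k}n\right)=\psi\left(\frac1n\right)^{j+k}
 =\psi\left(\frac jn\right)\psi\left(\frac kn\right),
\]
so $\psi(s+t)=\psi(s)\psi(t)$ for all $s,t\ge0$ by continuity. As $\psi(0)=1$,
there is $h>0$ with $I=\int_0^h\psi(s)\dd s\ne0$. Then
$I\psi(t)=\int_t^{t+h}\psi(s)\dd s$, and thus $\psi'=z\psi$ on $[0,\infty)$,
where $z=(\psi(h)-1)/I$. Hence $\psi(t)=e^{zt}$ for $t\ge0$.

Write $z=\ii a-b$ with $a,b\in\R$; here $b\ge0$ because $|\psi|\le1$. Using
$\psi(-t)=\overline{\psi(t)}$, we get $\psi(t)=e^{\ii at-b|t|}$ on $\R$, that
is, $\phi(U)\laweq a+b\,\mathcal C^{-1}(U)$. Moreover $b>0$, since $\phi(U)$ is
not degenerate. Finally, for $p\in(0,1)$,
\[
 p=\p(\phi(U)\le\phi(p))=\mathcal C\left(\frac{\phi(p)-a}{b}\right),
\]
which gives $\phi(p)=a+b\,\mathcal C^{-1}(p)$.

\item A positive factor does not affect IC-balance. By Section \ref{sec:22}, it
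suffices to show that $S_K$ is IC-balanced and that at most one
$\alpha\in\mathcal A_K$ gives an IC-balanced function.

\emph{Existence.} We use induction on $K$. Suppose that $S_n$ is IC-balanced for
$1\le n<K$, which is no assumption if $K=1$. For each such $n$,
\[
 r_n(\alpha^*)=\p\left(S_n(V_1,\dots,V_n)\le\frac nK\right)=\frac nK,
\]
because $V_{i:n}\le i/K$ is equivalent to $nV_{i:n}/i\le n/K$. Also
$r_K(\alpha^*)=1$. By Proposition \ref{pr:1}, $S_K$ is IC-balanced.

\emph{Uniqueness.} Let $\alpha,\beta\in\mathcal A_K$ first differ at index $n$,
say $\alpha_n<\beta_n$. The event in \eqref{eq:r} for $\alpha$ is contained in
the one for $\beta$. If $V_1,\dots,V_n$ all fall in $(\alpha_n,\beta_n]$, then
the latter occurs and the former does not. Therefore
\begin{equation}\label{eq:inj}
 r_n(\beta)-r_n(\alpha)\ge(\beta_n-\alpha_n)^n>0.
\end{equation}
By Proposition \ref{pr:1}, $S_{\alpha,K}$ and $S_{\beta,K}$ cannot both be
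IC-balanced. \qed
\end{enumerate}

\subsection{Proof of Proposition \ref{pr:2}}

\begin{enumerate}[(i)]
\item Since $r_K(\alpha)=1$, the sum in \eqref{eq:key} is a polynomial in $y$ of
degree at most $K-1$. It vanishes at $0$ and at $K-1$ positive points, so it is
identically zero. Thus $S_{\alpha,K}$ is IC-balanced, and $\alpha=\alpha^*$ by
the preceding proof.

\item Let $x_1,\dots,x_{K-2}$ be the levels, put $y_j=x_j/(1-x_j)$, and define
the nonzero vector $(d_1,\dots,d_{K-1})$ by
\[
 \sum_{n=1}^{K-1}\binom Kn d_ny^n=y\prod_{j=1}^{K-2}(y-y_j).
\]
On the open set $\{0<\alpha_1<\dots<\alpha_{K-1}<1\}$, with $\alpha_K=1$,
consider the map
\[
 (\alpha_1,\dots,\alpha_{K-1})\mapsto(r_1(\alpha),\dots,r_{K-1}(\alpha)).
\]
It is continuous because the order statistics have no atoms, and injective by
\eqref{eq:inj}. By Brouwer's invariance of domain theorem, a continuous
injection from an open subset of $\R^m$ into $\R^m$ has an open image. Here the
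image contains $(1/K,\dots,(K-1)/K)$, the value at $\alpha^*$. So, for small
$\delta>0$, some $\alpha\ne\alpha^*$ satisfies $r_n(\alpha)=n/K+\delta d_n$ for
$n=1,\dots,K-1$. By \eqref{eq:key}, this $\alpha$ satisfies \eqref{eq:size} at
every $x_j$. \qed
\end{enumerate}

\end{document}
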